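\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ke}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Irreducible representations of Chinese monoids of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The irreducible representations of the Chinese monoid $C_X$ are constructed and classified for every totally ordered alphabet $X$, finite or infinite, and over every field $K$. The primitive factors of $K[C_X]$ are algebras of generalized bicyclic monoids over extensions of $K$, and they are indexed by labelled diagrams of nested bands of arcs. A diagram with finitely many bands carries exactly one simple module. In general, the simple modules correspond to germs of systems of finite matrices. For $|X|\ge2$, all irreducible representations are monomial if and only if $K$ is algebraically closed, $|X|<|K|$, and $X$ or its reverse is well ordered. This extends a theorem of Kubat and Okni\'nski, who treated finite alphabets over uncountable algebraically closed fields.
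\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a totally ordered set. The Chinese monoid $C_X$ on the alphabet $X$ is generated by elements $a_x$, $x\in X$, subject to the relations
\begin{equation}\label{relations}
a_ja_ka_i=a_ka_ja_i=a_ka_ia_j\qquad\text{for }i\le j\le k.
\end{equation}
The cardinality of $X$ is its rank, and one writes $C_n$ if $X=\{1,\dotsc,n\}$. By \cite{chinese}, every element of $C_n$ can be brought to the canonical form
\begin{equation}\label{canonical}
b_1b_2\dotsm b_n,\qquad\text{where}\quad b_l=(a_la_1)^{k_{l,1}}\dotsm(a_la_{l-1})^{k_{l,l-1}}a_l^{k_{l,l}}\quad\text{and}\quad k_{l,m}\ge0.
\end{equation}

These monoids arose in the work of Duchamp and Krob \cite{duchamp} on monoids that grow like the plactic monoid. Their algebras over a field $K$ have been studied in finite rank. Jaszu\'nska and Okni\'nski \cite{JO} determined the minimal prime ideals of $K[C_n]$ and deduced that $C_n$ embeds in a product of copies of $\Z$ and of the bicyclic monoid $B=\langle p,q:qp=1\rangle$. The minimal primes and the radical were investigated further by Ced\'o and Okni\'nski \cite{CO}, and faithful tropical representations were given by Izhakian and Merlet \cite{IM}.

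The work closest to the present one is that of Kubat and Okni\'nski \cite[Theorem~3.13]{KO}, where $K$ is uncountable and algebraically closed. They proved that a simple $K[C_n]$-module either belongs to an explicit family $V(\lambda_1,\dotsc,\lambda_s)$, with $n=2s$, or comes from $C_{n-1}$ because some generator acts as a scalar or two neighbouring generators act proportionally. They concluded that every irreducible representation of $C_n$ is \emph{monomial}: it has a basis whose elements are sent by $C_n$ to scalar multiples of basis elements. Their argument is an induction on $n$ based on the finite list of minimal primes. Neither tool is at hand for an infinite alphabet, which may have no extreme letters and no neighbouring ones.

In this paper both the restriction on the rank and the restriction on the field are removed. The main result, Theorem~\ref{main}, identifies the primitive ideals of $K[C_X]$ with labelled diagrams on $X$, constructs all simple modules with a given annihilator, and decides when two of them are isomorphic. It also shows that two simple modules have the same annihilator exactly when they are isomorphic over every finite subalphabet.

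The outcome depends on the order type of $X$, in a way reminiscent of Glimm's dichotomy for $C^*$-algebras \cite{glimm}; see Theorem~\ref{dichotomy}. If $X$ or its reverse is well ordered, then all simple modules are given by one closed formula. For every other alphabet, the simple modules with one suitable annihilator already encode all finite dimensional simple modules over finitely generated free algebras. In that case our classification is a parametrization by matrices with an isomorphism criterion, and a list of normal forms cannot be expected. We also determine the monomial simple modules (Proposition~\ref{monomial}) and find the exact range of pairs $(X,K)$ for which the monomiality theorem of \cite{KO} holds (Corollary~\ref{sharp}).

The proofs use neither \cite{KO} nor the description of minimal primes. The only earlier result on $C_n$ that is needed is \eqref{canonical}. The method is to attach to a simple module a minimal compact set of homomorphisms $C_X\to B$, and to show by counting degrees that its members are nested.

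\section{Background on bicyclic monoids}\label{background}

Throughout, $K$ is an arbitrary field, modules are left modules, and primitive means left primitive. For $Y,Y'\subseteq X$ we write $Y<Y'$ if $y<y'$ for all $y\in Y$, $y'\in Y'$. The relations \eqref{relations} preserve the number $\deg_xw$ of occurrences of $a_x$ in a word $w$, and we put $\deg w=(\deg_xw)_{x\in X}$. Every element of $B$ is uniquely of the form $p^iq^j$ with $i,j\ge0$.

Let $\Sigma(X)$ be the set of nonincreasing maps $\sigma\colon X\to\{1,0,-1\}$. We begin with a version of the embedding theorem of \cite{JO}; compare also \cite{IM}.

\begin{lemma}\label{embedding}
For each $\sigma\in\Sigma(X)$ there is a homomorphism $\beta_\sigma\colon C_X\to B$ sending $a_x$ to $p$, $1$ or $q$ according as $\sigma(x)=1$, $0$ or $-1$. If $\deg w=\deg w'$ and $\beta_\sigma(w)=\beta_\sigma(w')$ for all $\sigma\in\Sigma(X)$, then $w=w'$.
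\end{lemma}
\begin{proof}
Let $i\le j\le k$. If $\sigma(i)=1$ and $\sigma(k)=-1$, then the three words in \eqref{relations} are all sent to the image of $a_j$, because $qbp=b$ for $b\in\{p,1,q\}$. Otherwise the images of $a_i,a_j,a_k$ all lie in $\{1,p\}$ or all lie in $\{1,q\}$, so they commute. Thus $\beta_\sigma$ exists.

Name the letters of $w$ and $w'$ by $1<\dots<n$, and write $w$ in the form \eqref{canonical}. For $i<j$ let $\sigma$ be $1$ on the letters $\le i$, be $-1$ on the letters $\ge j$, and vanish elsewhere. Then $\beta_\sigma(b_l)$ is a power of $p$ for $l<j$ and a power of $q$ for $l\ge j$. Hence the exponent of $p$ in $\beta_\sigma(w)$ is
\[\sum_{m\le i}\deg_mw-\sum_{m\le i,\ l\ge j}k_{l,m}.\]
So the given data determine the last sum for all $i<j$. By inclusion and exclusion they determine all $k_{l,m}$ with $m<l$, and then $\deg w$ determines the $k_{l,l}$.
\end{proof}

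Note that
\begin{equation}\label{weight}
\beta_\sigma(w)=p^iq^j\quad\Longrightarrow\quad i-j=\sum_{x\in X}\sigma(x)\deg_xw.
\end{equation}

Next, let $\Gamma$ be a totally ordered set, possibly empty. For $\gamma\in\Gamma$ let $\chi_\gamma\colon\Gamma\to\Z$ be the characteristic function of $\{\delta:\delta\le\gamma\}$. These functions are linearly independent. Let $G$ be the group they generate, ordered pointwise. The letters $\Delta,\Delta',\Delta''$ will always denote \emph{finite} subsets of $\Gamma$, and $G_\Delta$ is the subgroup generated by the $\chi_\gamma$ with $\gamma\in\Delta$. If $\Delta=\{\gamma_1<\dots<\gamma_s\}$, then
\[\eps_1=\chi_{\gamma_1},\qquad \eps_k=\chi_{\gamma_k}-\chi_{\gamma_{k-1}}\quad(1<k\le s)\]
are characteristic functions of disjoint nonempty sets. So $G_\Delta\cong\Z^s$ as an ordered group, and $G_\Delta$ and $G$ are closed under pointwise maximum $\vee$ and minimum $\wedge$. We write $G^+$ and $G_\Delta^+$ for the sets of nonnegative elements, and $f_+=f\vee0$.

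For $f\in G^+$ put $p^f=(p^{f(\gamma)})_{\gamma\in\Gamma}$ and $q^f=(q^{f(\gamma)})_{\gamma\in\Gamma}$ in the direct power $B^\Gamma$. Since
\begin{equation}\label{product}
q^gp^f=p^{(f-g)_+}q^{(g-f)_+},
\end{equation}
the sets
\[B_\Gamma=\{p^fq^g:f,g\in G^+\},\qquad B_\Delta=\{p^fq^g:f,g\in G_\Delta^+\}\cong B^s\]
are monoids. They belong to the class of bisimple monoids introduced by Clifford \cite{clifford}. By \eqref{product}, each $p^{\eps_k}$ and $q^{\eps_k}$ is a product of at most two elements of the form $p^{\chi_\gamma}$, $q^{\chi_\gamma}$. Hence the latter elements generate $B_\Gamma$.

One more description of $B_\Gamma$ will be used. If $\Gamma$ is a chain of nonempty subsets of a set $F$, ordered by inclusion, then we may replace $\chi_\gamma$ by the characteristic function of $\gamma\subseteq F$. The $\eps_k$ are again characteristic functions of disjoint nonempty sets. So we get the same lattice ordered group, and this realizes $B_\Gamma$ inside $B^F$.

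Let $E$ be a field. Call an $E[B_\Gamma]$-module \emph{smooth} if $q^f$ acts locally nilpotently for every $0\ne f\in G^+$, and similarly for $E[B_\Delta]$. The basic example is the $E[B_\Delta]$-module $S_\Delta$ with basis $\{e_h:h\in G_\Delta^+\}$ and action
\[p^fe_h=e_{h+f},\qquad q^fe_h=\begin{cases}e_{h-f}&\text{if }h\ge f,\\0&\text{otherwise.}\end{cases}\]
It is a tensor power of the classical shift module of $B$. The next lemma is standard in the theory of one-sided inverses, cf.\ \cite{jacobson,bavula}. All tensor products are over $E$.

\begin{lemma}\label{wold}
Let $V$ be a smooth $E[B_\Delta]$-module and let
$V^\Delta=\{v\in V:q^fv=0\text{ for all }0\ne f\in G_\Delta^+\}$.
Then $e_f\otimes u\mapsto p^fu$ is an isomorphism $S_\Delta\otimes V^\Delta\to V$. For vector spaces $U,U'$, the submodules of $S_\Delta\otimes U$ are the $S_\Delta\otimes U_0$ with $U_0\subseteq U$ a subspace, and the homomorphisms $S_\Delta\otimes U\to S_\Delta\otimes U'$ are the maps $1\otimes\alpha$ with $\alpha$ linear. The module $S_\Delta$ is simple and faithful.
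\end{lemma}
\begin{proof}
The map is a homomorphism by \eqref{product}. The element $\pi=\prod_k(1-p^{\eps_k}q^{\eps_k})$ projects $V$ onto $V^\Delta$, and $\pi p^f=0$ for $0\ne f\in G_\Delta^+$. The identity $\sum_{m<N}p^m(1-pq)q^m=1-p^Nq^N$ and smoothness give $v=\sum_{f\in G_\Delta^+}p^f\pi q^fv$ for every $v\in V$, the sum being finite. So the map is onto. It is injective because, for $u\in V^\Delta$, the vector $\pi q^gp^fu$ is $u$ if $f=g$ and is $0$ otherwise.

The decomposition applies to every submodule, and homomorphisms respect the subspaces $V^\Delta$. This gives the statements on submodules and homomorphisms, and the simplicity of $S_\Delta$. Finally, let $0\ne t=\sum\lambda_{f,g}p^fq^g\in E[B_\Delta]$. If $g$ is minimal among the exponents of $q$ that occur, then $te_g=\sum_f\lambda_{f,g}e_f\ne0$.
\end{proof}

\begin{lemma}\label{faithful}
A simple $E[B_\Gamma]$-module $V$ is faithful if and only if it is smooth.
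\end{lemma}
\begin{proof}
If $V$ is smooth, then it contains a copy of every $S_\Delta$, so it is faithful. Let $V$ be faithful and $0\ne f\in G^+$. Since $q^f(1-p^fq^f)=0$, the subspace $V_0=\bigcup_m\Ke q^{mf}$ is nonzero. It is stable under all $q^g$. Given $g$ and $m'$, we have $(mf-g)_+\ge m'f$ for large $m$, so by \eqref{product} it is also stable under all $p^g$. Hence $V_0=V$.
\end{proof}

\section{Irreducible representations}\label{irr}

We first construct the primitive factors and their simple modules, and then show that there are no others. The words arc and dot are borrowed from \cite{JO}, although the diagrams used here are different.

A \emph{diagram} $d$ on $X$ consists of a subset $D\subseteq X$ of \emph{dots} and a set $\Gamma$ of \emph{bands}. A band is a pair $\gamma=(L_\gamma,R_\gamma)$ of nonempty subsets of $X$ with $L_\gamma<R_\gamma$ and $L_\gamma<D<R_\gamma$. Any two distinct bands are required to be nested: they can be named $\gamma,\delta$ so that
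\[L_\delta<L_\gamma<R_\gamma<R_\delta.\]
We then write $\gamma<\delta$, which makes $\Gamma$ a totally ordered set. The pairs $(x,y)\in L_\gamma\times R_\gamma$ are the \emph{arcs} of $d$. The union $X_d$ of $D$ and of all $L_\gamma$, $R_\gamma$ need not be the whole of $X$.

There is a surjective homomorphism $\beta\colon C_{X_d}\to B_\Gamma$ given by
\[\beta(a_x)=\begin{cases}p^{\chi_\gamma}&\text{if }x\in L_\gamma,\\1&\text{if }x\in D,\\q^{\chi_\gamma}&\text{if }x\in R_\gamma.\end{cases}\]
Indeed, its coordinate at $\delta\in\Gamma$ is $\beta_\sigma$, where $\sigma\in\Sigma(X_d)$ is $1$ on $\bigcup_{\gamma\ge\delta}L_\gamma$, is $-1$ on $\bigcup_{\gamma\ge\delta}R_\gamma$, and vanishes elsewhere. If $\beta(w)=p^fq^g$, then the \emph{weight} of $w$ is
\[\wt(w)=f-g=\sum_{\gamma\in\Gamma}\Big(\sum_{x\in L_\gamma}\deg_xw-\sum_{y\in R_\gamma}\deg_yw\Big)\chi_\gamma.\]
Call an element \emph{balanced} if it is a product of generators $a_x$ with $x\in D$ and of elements $a_ya_x$ with $(x,y)$ an arc. Then $\beta(z)=1$ for balanced $z$, and
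\begin{equation}\label{balanced}
\wt(w)=0\quad\Longleftrightarrow\quad\deg w=\deg z\ \text{ for some balanced }z.
\end{equation}

A \emph{labelling} of $d$ consists of a field extension $E$ of $K$ and nonzero elements $c_x\in E$, $x\in X_d$, such that $E$ is generated \emph{as a $K$-algebra} by the labels. Here the label of a dot $x$ is $c_x$, and the label of an arc $(x,y)$ is $c_yc_x$. Two labelled diagrams $(d,E,c)$ and $(d',E',c')$ are \emph{equivalent} if $d=d'$ and some $K$-isomorphism $E\to E'$ preserves all labels.

\begin{proposition}\label{factors}
For a labelled diagram $(d,E,c)$, the formulas
\[\phi(a_x)=c_x\beta(a_x)\quad(x\in X_d),\qquad\phi(a_x)=0\quad(x\notin X_d)\]
define a surjective homomorphism $\phi=\phi_{d,c}\colon K[C_X]\to E[B_\Gamma]$. Two such homomorphisms have the same kernel if and only if the labelled diagrams are equivalent.
\end{proposition}
\begin{proof}
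The map is well defined because the relations \eqref{relations} preserve degrees. Its image contains all labels, hence $E$, and therefore also the generators of $B_\Gamma$.

Consider two equivalent labellings $c,c'$ and identify their fields. For each band $\gamma$, the element $\theta_\gamma=c'_x/c_x=c_y/c'_y$ does not depend on $(x,y)\in L_\gamma\times R_\gamma$. Let $\theta\colon G\to E^*$ be the homomorphism with $\theta(\chi_\gamma)=\theta_\gamma$. The automorphism $p^fq^g\mapsto\theta(f-g)p^fq^g$ of $E[B_\Gamma]$ carries $\phi_{d,c}$ to $\phi_{d,c'}$, so the kernels agree.

Conversely, the kernel determines $X_d$. The only central element of $B_\Gamma$ is $1$, because this holds in $B$ and each coordinate map $B_\Gamma\to B$ is onto. So the dots are the $x\in X_d$ with $\phi(a_x)$ central, and the arcs are the pairs $(x,y)$ in $X_d\setminus D$ with $\phi(a_ya_x)$ central. The arcs determine the bands. Finally, $E$ with its labels is the subalgebra of $K[C_X]/\Ke\phi$ generated by the images of these $a_x$ and $a_ya_x$.
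\end{proof}

We turn to the smooth simple $E[B_\Gamma]$-modules. The construction below is an algebraic relative of the finitely correlated states of \cite{FNW}. It is also close in spirit to Smith's description of modules over a direct limit of matrix algebras by tails of graded modules \cite{smith}.

For $\Delta\subseteq\Delta'$ put
\[H(\Delta,\Delta')=\{h\in G_{\Delta'}^+:\text{there is no }0\ne f\in G_\Delta^+\text{ with }f\le h\}.\]
Every $g\in G_{\Delta'}^+$ has a greatest minorant $f$ in $G_\Delta^+$, and this is the only $f\in G_\Delta^+$ with $g-f\in H(\Delta,\Delta')$. Hence, for $\Delta\subseteq\Delta'\subseteq\Delta''$, addition gives bijections
\begin{equation}\label{factorization}
G_\Delta^+\times H(\Delta,\Delta')\to G_{\Delta'}^+,\qquad H(\Delta,\Delta')\times H(\Delta',\Delta'')\to H(\Delta,\Delta'').
\end{equation}
For the second one, note that an element of $G_{\Delta''}^+$ and its greatest minorant in $G_{\Delta'}^+$ have the same minorants in $G_\Delta^+$. If $\Delta\ne\Delta'$, then $H(\Delta,\Delta')$ is infinite. Indeed, for $\delta\in\Delta'\setminus\Delta$ it contains all positive multiples of the basis element $\eps_k$ of $G_{\Delta'}$ whose support contains $\delta$.

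Fix a family $\mathcal C$ of finite subsets of $\Gamma$ such that every finite subset lies in a member of $\mathcal C$. The phrase ``for large $\Delta$'' will mean for all $\Delta\in\mathcal C$ containing some fixed finite set. An \emph{irreducible system} $U$ consists of nonzero finite dimensional $E$-spaces $U_\Delta$, $\Delta\in\mathcal C$, and linear maps
\[A^h_{\Delta,\Delta'}\colon U_\Delta\to U_{\Delta'}\qquad(\Delta\subsetneq\Delta',\ h\in H(\Delta,\Delta')),\]
almost all zero for each pair $\Delta,\Delta'$, such that:
\begin{enumerate}
\item[(S1)] $A^{h'}_{\Delta',\Delta''}A^h_{\Delta,\Delta'}=A^{h+h'}_{\Delta,\Delta''}$;
\item[(S2)] if $0\ne u\in U_\Delta$, then for large $\Delta'$ the vectors $A^h_{\Delta,\Delta'}u$ span $U_{\Delta'}$.
\end{enumerate}
Two systems $U,U'$ \emph{have the same germ} if there are isomorphisms $U_\Delta\to U'_\Delta$, defined for large $\Delta$, that intertwine the maps $A^h_{\Delta,\Delta'}$.

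\begin{proposition}\label{systems}
For an irreducible system $U$, the spaces $M_\Delta=S_\Delta\otimes U_\Delta$ and the maps
\begin{equation}\label{transition}
M_\Delta\to M_{\Delta'},\qquad e_f\otimes u\mapsto\sum_{h\in H(\Delta,\Delta')}e_{f+h}\otimes A^h_{\Delta,\Delta'}u
\end{equation}
form a direct system whose limit $V(U)$ is a smooth simple $E[B_\Gamma]$-module. Every smooth simple $E[B_\Gamma]$-module arises in this way. Moreover, $V(U)\cong V(U')$ if and only if $U$ and $U'$ have the same germ.
\end{proposition}
\begin{proof}
We have $(M_{\Delta'})^\Delta=\bigoplus_{h\in H(\Delta,\Delta')}e_h\otimes U_{\Delta'}$. So, by Lemma~\ref{wold}, the maps of the form \eqref{transition} are exactly the $E[B_\Delta]$-homomorphisms $M_\Delta\to M_{\Delta'}$. By \eqref{factorization}, condition (S1) says exactly that they form a direct system. The limit is then a smooth $E[B_\Gamma]$-module.

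Let $0\ne v=\sum_fe_f\otimes u_f\in M_\Delta$. In its image $\sum_{f,h}e_{f+h}\otimes A^h_{\Delta,\Delta'}u_f$ the indices $f+h$ are distinct. By Lemma~\ref{wold}, this image generates the submodule $S_{\Delta'}\otimes\Span\{A^h_{\Delta,\Delta'}u_f\}$ of $M_{\Delta'}$. Thus (S2) shows that the maps \eqref{transition} are injective and that, for every $0\ne v\in V(U)$,
\begin{equation}\label{germ}
M_{\Delta'}=E[B_{\Delta'}]v\qquad\text{for large }\Delta'.
\end{equation}
In particular $V(U)$ is simple. By \eqref{germ}, an isomorphism $V(U)\to V(U')$ maps $S_\Delta\otimes U_\Delta$ onto $S_\Delta\otimes U'_\Delta$ for large $\Delta$. Its restrictions have the form $1\otimes\alpha_\Delta$, and the $\alpha_\Delta$ intertwine the two systems. Conversely, systems with the same germ clearly have isomorphic limits.

Finally, let $V$ be smooth and simple, and let $0\ne v\in V$. By Lemma~\ref{wold}, $M_\Delta=E[B_\Delta]v$ has the form $S_\Delta\otimes U_\Delta$, where $U_\Delta\subseteq V^\Delta$ is spanned by the finitely many components of $v$. The inclusions $M_\Delta\subseteq M_{\Delta'}$ give maps satisfying (S1). If $0\ne u\in U_\Delta$, then $v\in E[B_{\Delta'}]u$ for large $\Delta'$, because $V$ is simple. So $u$ generates $M_{\Delta'}$, which is (S2). Hence $V=\bigcup M_\Delta\cong V(U)$.
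\end{proof}

Irreducible systems always exist: take $U_\Delta=E$, $A^0_{\Delta,\Delta'}=1$, and all other maps zero.

In the next four lemmas, $V$ is a simple $K[C_X]$-module such that $a_xV\ne0$ for all $x\in X$. We shall use the following consequence of simplicity: if $I$ is an ideal with $IV\ne0$, then $Iv=V$ for every $0\ne v\in V$.

The set $\Sigma(X)$ is closed in $\{1,0,-1\}^X$, so it is compact. For each $w\in C_X$ the map $\sigma\mapsto\beta_\sigma(w)$ is locally constant. For $F\subseteq\Sigma(X)$ define a congruence on $C_X$ by
\[w\sim_Fw'\quad\Longleftrightarrow\quad\deg w=\deg w'\ \text{ and }\ \beta_\sigma(w)=\beta_\sigma(w')\text{ for all }\sigma\in F.\]
Say that $F$ is \emph{sufficient} if $w\sim_Fw'$ implies $(w-w')V=0$. By Lemma~\ref{embedding}, $\Sigma(X)$ is sufficient. The intersection of a chain of closed sufficient sets is sufficient. Indeed, if the closed set $\{\sigma:\beta_\sigma(w)\ne\beta_\sigma(w')\}$ misses the intersection, then by compactness it misses a member of the chain. By Zorn's lemma we may therefore fix a \emph{minimal} closed sufficient set $F$. It may be empty.

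\begin{lemma}\label{ideals}
Let $O\ne\emptyset$ be open and closed in $F$, and let $I_O$ be the ideal of $K[C_X]$ spanned by all $u-u'$ with $u\sim_{F\setminus O}u'$.
\begin{enumerate}
\item For each $v\in V$ there is $t\in I_O$ with $tv=v$.
\item For each $t\in I_O$ there is $N$ with the following property. Let $w\in C_X$ and $\beta_\sigma(w)=p^{i(\sigma)}q^{j(\sigma)}$. If $i\ge N$ on $O$, then $twV=0$. If $j\ge N$ on $O$, then $wtV=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The closed set $F\setminus O$ is not sufficient, so $I_OV\ne0$. This gives (1).

For (2) we may assume that $t=u-u'$ with $u\sim_{F\setminus O}u'$. Let $N$ be the common length of $u$ and $u'$. Let $\sigma\in O$ and $\beta_\sigma(u)=p^kq^l$, so that $k,l\le N$. If $i(\sigma)\ge N$, then
\[\beta_\sigma(uw)=p^{i(\sigma)+k-l}q^{j(\sigma)}.\]
By \eqref{weight}, $k-l$ depends only on $\sigma$ and on $\deg u=\deg u'$. So $\beta_\sigma(uw)=\beta_\sigma(u'w)$. Hence $i\ge N$ on $O$ implies $uw\sim_Fu'w$, and so $twV=0$. The other assertion follows in the same way from $\beta_\sigma(wu)=p^{i(\sigma)}q^{j(\sigma)-k+l}$, valid for $j(\sigma)\ge N$.
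\end{proof}

\begin{lemma}\label{recurrence}
For every $x\in X$ there exist $w,w'\in C_X$ such that
\[w'V\ne0,\qquad\deg w\le\deg w',\qquad\deg_xw<\deg_xw',\qquad\beta_\sigma(w)=\beta_\sigma(w')\ \text{ for all }\sigma\in F.\]
\end{lemma}
\begin{proof}
Fix $0\ne v\in V$. Since $a_xV\ne0$, we have $rv=v$ for some linear combination $r$ of words containing $a_x$. Let $Y$ be the finite set of letters in these words. Partition $F$ into nonempty open and closed sets $O_1,\dotsc,O_m$ according to the restriction $\sigma|_Y$. Choose $t_k\in I_{O_k}$ with $t_kv=v$, and put $t=t_1\dotsm t_m$ (so $t=1$ if $F=\emptyset$). Then $tv=v$, and $t$ lies in every $I_{O_k}$. Choose $N$ satisfying Lemma~\ref{ideals}(2) for $t$ and all $O_k$.

For every $n$ we have $tr^ntv=v$. Expanding $r^n$, we find a word $w_n$ in the letters of $Y$ with
\[\deg_xw_n\ge n,\qquad tw_ntv\ne0.\]
The element $\beta_\sigma(w_n)$ is constant on each $O_k$. By Lemma~\ref{ideals}(2), both of its exponents are smaller than $N$. So the family $(\beta_\sigma(w_n))_{\sigma\in F}$ takes only finitely many values as $n$ varies. Pass to a subsequence along which this family is constant and $\deg_xw_n$ is strictly increasing. Since $Y$ is finite, along a further subsequence all $\deg_yw_n$, $y\in Y$, are nondecreasing. Its first two terms can be taken as $w$ and $w'$.
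\end{proof}

\begin{lemma}\label{nested}
There is a diagram $d$ with $X_d=X$ such that:
\begin{enumerate}
\item the homomorphism $(\beta_\sigma)_{\sigma\in F}\colon C_X\to B^F$ is the composite of $\beta\colon C_X\to B_\Gamma$ with an embedding;
\item every balanced element acts as an automorphism of the $K[C_X]$-module $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $x\in X$, take $w,w'$ from Lemma~\ref{recurrence} and put $\alpha=\deg w'-\deg w$. By \eqref{weight},
\begin{equation}\label{zero}
\alpha\ge0,\qquad\alpha_x>0,\qquad\sum_{y\in X}\alpha_y\sigma(y)=0\quad\text{for all }\sigma\in F.
\end{equation}
Such a vector exists for every $x$. So the difference of two distinct elements $\sigma,\tau\in F$ must take both positive and negative values. Choose $i<j$ at which it has opposite signs. After interchanging $\sigma$ and $\tau$ if necessary, we have
\[\sigma(i)>\tau(i)\ge\tau(j)>\sigma(j).\]
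Hence $\sigma(i)=1$, $\tau(i)=\tau(j)=0$ and $\sigma(j)=-1$. If $\tau(k)=1$, then $k<i$ and so $\sigma(k)=1$. If $\tau(k)=-1$, then $k>j$ and so $\sigma(k)=-1$. Thus $\sigma$ agrees with $\tau$ wherever $\tau\ne0$.

It follows that the sets $F_x=\{\sigma\in F:\sigma(x)\ne0\}$ form a chain under inclusion, and that $\sigma(x)$ is the same for all $\sigma\in F_x$. Let $D=\{x:F_x=\emptyset\}$, and let $\Gamma$ be the chain of nonempty sets $F_x$. For $\gamma\in\Gamma$, split $\{x:F_x=\gamma\}$ into $L_\gamma$ and $R_\gamma$ according as $\sigma(x)=1$ or $\sigma(x)=-1$ for $\sigma\in\gamma$. The monotonicity of any $\sigma\in\gamma$ gives $L_\gamma<R_\gamma$ and $L_\gamma<D<R_\gamma$. For $\gamma\subsetneq\delta$, the monotonicity of any $\tau\in\delta\setminus\gamma$ gives $L_\delta<L_\gamma\cup R_\gamma<R_\delta$. The characteristic functions of the sets $\gamma$ are linearly independent, so \eqref{zero} yields
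\begin{equation}\label{pairing}
\sum_{y\in L_\gamma}\alpha_y=\sum_{y\in R_\gamma}\alpha_y\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Taking $x$ with $F_x=\gamma$, we see that $L_\gamma$ and $R_\gamma$ are both nonempty. We have obtained a diagram with $X_d=X$. Statement (1) follows from the realization of $B_\Gamma$ inside $B^F$ described in Section~\ref{background}.

Balanced elements are central modulo $\sim_F$. By Schur's lemma, each of them acts as zero or as an automorphism. Let $x,w,w',\alpha$ be as above. By \eqref{pairing}, $\alpha=\deg z$ for a balanced $z$. Then $w'\sim_Fwz$, so $zV\ne0$. Since $\alpha_x>0$, every $x\notin D$ is therefore an end of an arc whose associated element acts as an automorphism. For an arbitrary arc $(x,y)$, choose arcs $(x,y')$ and $(x',y)$ with this property. All these arcs lie in one band, so
\begin{equation}\label{exchange}
(a_ya_x)(a_{y'}a_{x'})\sim_F(a_{y'}a_x)(a_ya_{x'}).
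\end{equation}
Thus $a_ya_xV\ne0$. The dots act nontrivially by assumption, and (2) follows.
\end{proof}

\begin{lemma}\label{labels}
The diagram $d$ has a labelling $(E,c)$ such that $V$ is a smooth $E[B_\Gamma]$-module on which $K[C_X]$ acts through $\phi_{d,c}$.
\end{lemma}
\begin{proof}
Write $\overline w$ for the operator by which $w$ acts on $V$. The operators $\overline z$, with $z$ balanced, span a commutative $K$-subalgebra $Z$ of the division ring $\End_{K[C_X]}(V)$. Let $E$ be its field of fractions in that division ring. In each band choose an arc $(x_\gamma,y_\gamma)$, and put
\[c_x=\overline{a_x}\quad(x\in D),\qquad
c_x=\overline{a_{y_\gamma}a_x}\quad(x\in L_\gamma),\qquad
c_y=\overline{a_ya_{x_\gamma}}\,\big/\,\overline{a_{y_\gamma}a_{x_\gamma}}\quad(y\in R_\gamma).\]
Relation \eqref{exchange} holds for any two arcs of one band, so $c_yc_x=\overline{a_ya_x}$ for every arc $(x,y)$. Writing $c(w)=\prod_xc_x^{\deg_xw}$, we get $c(z)=\overline z$ for balanced $z$. In particular the labels generate $Z$, and by \eqref{balanced}
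\begin{equation}\label{inZ}
c(w)\in Z\qquad\text{whenever }\wt(w)=0.
\end{equation}

Consider the $E$-linear representation $\psi(w)=c(w)^{-1}\overline w$ of $C_X$. It is trivial on balanced elements and constant on the classes of $\sim_F$. Suppose that $\beta(w)=\beta(w')$. As $\beta$ is onto, there is $u\in C_X$ with $\wt(u)=-\wt(w)$. By \eqref{balanced} there are balanced $z,z'$ with $\deg z=\deg(wu)$ and $\deg z'=\deg(w'u)$. Then $wz'\sim_Fw'z$, so $\psi(w)=\psi(w')$. Hence $\psi$ factors through $\beta$. This makes $V$ an $E[B_\Gamma]$-module on which $w$ acts as $\phi(w)=c(w)\beta(w)$.

To prove smoothness, let $0\ne f\in G^+$ and choose $w$ with $\beta(w)=q^f$. The set $O=\{\sigma\in F:\beta_\sigma(w)\ne1\}$ is nonempty, open and closed in $F$, and on it $\beta_\sigma(w)$ is a positive power of $q$. Given $v\in V$, Lemma~\ref{ideals} provides $t\in I_O$ and $N$ with $tv=v$ and $w^NtV=0$. So $q^{Nf}v=0$.

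It remains to show that $Z=E$. Let $0\ne\zeta\in Z$ and $0\ne v\in V$. By simplicity, $rv=\zeta^{-1}v$ for some $r\in K[C_X]$. Choose $\Delta$ with $\phi(r)\in E[B_\Delta]$. By Lemma~\ref{wold}, $V$ is a direct sum of copies of $S_\Delta$. So $\phi(r)$ has an eigenvector in $S_\Delta$ with eigenvalue $\zeta^{-1}$. Let $J\subseteq G_\Delta^+$ be its finite support, and let $Q$ be the $J\times J$ submatrix of the matrix of $\phi(r)$ on $S_\Delta$. Then $\zeta^{-1}$ is an eigenvalue of $Q$.

The entry $Q_{f,g}$ is a $K$-linear combination of elements $c(w)$ with $\wt(w)=f-g$. In each term of a principal minor of $Q$ these weights add up to $0$. By \eqref{inZ}, the characteristic polynomial of $Q$ therefore has coefficients in $Z$. So
\[\zeta^{-m}+\kappa_1\zeta^{-m+1}+\dots+\kappa_m=0\]
for some $m\ge1$ and $\kappa_i\in Z$. Multiplying by $\zeta^{m-1}$ gives $\zeta^{-1}\in Z$.
\end{proof}

We can now state and prove the main result.

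\begin{theorem}\label{main}
Let $X$ be any totally ordered set and let $K$ be any field.
\begin{enumerate}
\item The map $(d,E,c)\mapsto\Ke\phi_{d,c}$ is a bijection from the equivalence classes of labelled diagrams on $X$ onto the primitive ideals of $K[C_X]$. The corresponding primitive factor is $E[B_\Gamma]$, where $\Gamma$ is the chain of bands of $d$.
\item The simple $K[C_X]$-modules with annihilator $\Ke\phi_{d,c}$ are, up to isomorphism, the modules $V(U)$ of Proposition~\ref{systems}, with $K[C_X]$ acting through $\phi_{d,c}$. Two of them are isomorphic if and only if the systems have the same germ. If $\Gamma$ is finite, then $S_\Gamma$ is the only such module.
\item Two simple $K[C_X]$-modules have the same annihilator if and only if they are isomorphic as $K[C_Y]$-modules for every finite $Y\subseteq X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V$ be a simple $K[C_X]$-module and $X'=\{x:a_xV\ne0\}$. Then $V$ is a simple $K[C_{X'}]$-module, and Lemmas~\ref{nested} and~\ref{labels} apply to it. They give a labelled diagram with $X_d=X'$ such that $V$ is a smooth simple $E[B_\Gamma]$-module on which $K[C_X]$ acts through $\phi_{d,c}$. By Lemma~\ref{faithful}, the annihilator of $V$ is $\Ke\phi_{d,c}$.

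Conversely, fix a labelled diagram. By Proposition~\ref{factors} and Lemma~\ref{faithful}, the simple modules with annihilator $\Ke\phi_{d,c}$ are exactly the smooth simple $E[B_\Gamma]$-modules. Such modules exist, and Proposition~\ref{systems} classifies them. For finite $\Gamma$, Lemma~\ref{wold} leaves only $S_\Gamma$. Together with Proposition~\ref{factors}, this proves (1) and (2).

Every element of $K[C_X]$ involves finitely many letters, so the `if' part of (3) is clear. By (2), for the converse we may assume that $\Gamma$ is infinite. Given a finite $Y$, choose $\Delta$ with $\phi(K[C_Y])\subseteq E[B_\Delta]$. By Lemma~\ref{wold}, it suffices to show that $\dim_EV^\Delta=|\Gamma|$ for every smooth simple $V$.

For $\Delta'\supsetneq\Delta$ the module $V$ contains a copy of $S_{\Delta'}$, and $H(\Delta,\Delta')$ is infinite. So $V^\Delta$ is infinite dimensional. Since $\dim_ES_\Delta\le\aleph_0$, it follows that $\dim_EV^\Delta=\dim_EV$. As $V$ is cyclic, $\dim_EV\le|B_\Gamma|=|\Gamma|$. On the other hand, by Lemma~\ref{wold}, $V$ is free over the polynomial algebra $\Span_E\{p^f:f\in G_{\Delta'}^+\}$ for every $\Delta'$. Hence, for $v\ne0$, the vectors $p^{\chi_\gamma}v$ with $\gamma\in\Gamma$ are linearly independent, and $\dim_EV=|\Gamma|$.
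\end{proof}

If $\Gamma=\{\gamma_1<\dots<\gamma_s\}$, then the module $S_\Gamma$ has an $E$-basis $\{e_{i_1,\dotsc,i_s}:i_1,\dotsc,i_s\ge0\}$, and
\begin{equation}\label{formula}
a_xe_{i_1,\dotsc,i_s}=\begin{cases}
c_xe_{i_1+1,\dotsc,i_k+1,i_{k+1},\dotsc,i_s}&\text{if }x\in L_{\gamma_k},\\
c_xe_{i_1,\dotsc,i_s}&\text{if }x\in D,\\
c_xe_{i_1-1,\dotsc,i_k-1,i_{k+1},\dotsc,i_s}&\text{if }x\in R_{\gamma_k},\\
0&\text{if }x\notin X_d,
\end{cases}
\end{equation}
where a vector with a negative index is read as zero.

\section{Monomial representations and the order type of the alphabet}\label{mon}

Fix a labelled diagram, and let $V$ be a simple module with annihilator $\Ke\phi_{d,c}$. The nonzero elements of $\phi(C_X)$ are, up to factors from $E^*$, exactly the elements of $B_\Gamma$. So $V$ is monomial over $E$ for $C_X$ if and only if it is so for $B_\Gamma$. By Lemma~\ref{wold}, its restriction to any finite subalphabet is monomial over $E$. We now determine when $V$ itself is.

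A \emph{filter} is a nonempty subset $\Phi\subseteq G$ that is closed under $\wedge$ and satisfies $\Phi+G^+=\Phi$. It is \emph{admissible} if for all $h\in\Phi$ and $0\ne f\in G^+$ there is $m>0$ with $h-mf\notin\Phi$. Let $W_\Phi$ have the $E$-basis $\{e_h:h\in\Phi\}$, and put
\[p^fe_h=e_{h+f},\qquad q^fe_h=\begin{cases}e_{h-f}&\text{if }h-f\in\Phi,\\0&\text{otherwise.}\end{cases}\]
These operators satisfy $p^fp^g=p^{f+g}$ and $q^fq^g=q^{f+g}$. They also satisfy \eqref{product}, because $h-(g-f)_+=h\wedge(h+f-g)$. So $W_\Phi$ is an $E[B_\Gamma]$-module. Modules of this kind are familiar from the groupoid approach to Wiener--Hopf algebras and inverse semigroup algebras \cite{nica,steinberg}. The point of the next result is that they exhaust the monomial ones.

\begin{proposition}\label{monomial}
The smooth simple $E[B_\Gamma]$-modules that are monomial over $E$ are exactly the $W_\Phi$ with $\Phi$ an admissible filter. Moreover, $W_\Phi\cong W_{\Phi'}$ if and only if $\Phi'=\Phi+g$ for some $g\in G$.
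\end{proposition}
\begin{proof}
Let $\Phi$ be admissible. Clearly $W_\Phi$ is smooth and monomial. The idempotent $p^fq^f$ fixes $e_h$ if $-f\in\Phi-h$, and kills it otherwise. The filter $\Phi-h$ contains $0$, so it is determined by its elements $\le0$. Hence the eigenvalues of these idempotents on $e_h$ determine $\Phi-h$.

Suppose that $\Phi-h=\Phi-h'$ with $h,h'\in\Phi$, and put $g=h'-h$. Then $\Phi+g=\Phi$, so $h-mg_+=h\wedge(h-mg)\in\Phi$ for all $m>0$. Thus $g_+=0$, and by symmetry $g=0$. So distinct basis vectors have distinct systems of eigenvalues. Every nonzero submodule therefore contains some $e_h$. It then contains every $e_{h'}=q^{(h-h')_+}p^{(h'-h)_+}e_h$, so $W_\Phi$ is simple. An isomorphism $W_\Phi\to W_{\Phi'}$ must send $e_h$ to a multiple of some $e_{h'}$ with $\Phi-h=\Phi'-h'$. Conversely, translation of filters induces an isomorphism.

Now let $V$ be smooth and simple, and let $v$ belong to a monomial basis. Put $T=\{f\in G^+:q^fv\ne0\}$, and let $f\in T$. The set $B_\Gamma q^fv$ spans $V$ and consists of multiples of basis vectors. Hence $v=\lambda p^gq^hv$ for some $\lambda\in E$ and $g,h\in G^+$ with $h\ge f$. Since
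\[(p^gq^h)^{m+1}=p^{g+m(g-h)_+}q^{h+m(h-g)_+},\]
smoothness forces $g\ge h$. So $v\in p^fV$, that is, $p^fq^fv=v$. Therefore $T=\{f\in G^+:p^fq^fv=v\}$. This set is closed under $\vee$, because $(p^fq^f)(p^gq^g)=p^{f\vee g}q^{f\vee g}$. Consequently
\[\Phi=\{h\in G:h+f\ge0\text{ for some }f\in T\}\]
is a filter. If $h-mf\in\Phi$, then $q^{(mf-h)_+}v\ne0$. So $\Phi$ is admissible, by smoothness.

For $h\in\Phi$ put $v_h=p^{h+f}q^fv$, where $f\in T$ and $h+f\ge0$. This does not depend on $f$, since for $f\le f'$ in $T$ we have $q^fv=q^fp^{f'}q^{f'}v=p^{f'-f}q^{f'}v$. Clearly $p^gv_h=v_{h+g}$, and hence $q^gv_h=v_{h-g}$ if $h-g\in\Phi$. In general $q^gv_h=p^{(h+f-g)_+}q^{f'}v$, where $f'=f+(g-h-f)_+\ge g-h$. If $h-g\notin\Phi$, then $f'\notin T$, so $q^gv_h=0$. Thus $e_h\mapsto v_h$ is a nonzero homomorphism $W_\Phi\to V$ between simple modules.
\end{proof}

\begin{corollary}
A primitive ideal of $K[C_X]$ is the annihilator of only one simple module, up to isomorphism, if and only if its diagram has finitely many bands.
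\end{corollary}
\begin{proof}
One direction is in Theorem~\ref{main}. An infinite $\Gamma$ contains a strictly monotone sequence, so $G^+$ contains characteristic functions $\eta_1,\eta_2,\dotsc$ of disjoint nonempty sets. The filter $\bigcup_m\big(G^+-(\eta_1+\dots+\eta_m)\big)$ is admissible, since its elements are pointwise $\ge-1$. It has no least element, so it is not a translate of the admissible filter $G^+$.
\end{proof}

Assume next that $\Gamma$ is countably infinite. Then $\mathcal C$ can be taken to be a chain $\Delta_0\subsetneq\Delta_1\subsetneq\dotsb$. Number the elements of each countably infinite set $H(\Delta_n,\Delta_{n+1})$ by $0,1,2,\dotsc$. In view of \eqref{factorization}, condition (S1) merely defines the maps between nonconsecutive spaces. So an irreducible system is a sequence of nonzero finite dimensional spaces $U_n$ with maps
\[A_n^0,A_n^1,A_n^2,\dotsc\colon U_n\to U_{n+1},\]
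almost all zero for each $n$, subject only to (S2). In particular, the parameters are the same for all countably infinite chains $\Gamma$.

\begin{proposition}\label{wild}
Let $\Gamma$ be countably infinite and $m\ge1$. To each finite dimensional simple module $M$ over the free algebra $E\langle\xi_1,\dotsc,\xi_m\rangle$ one can attach a smooth simple $E[B_\Gamma]$-module $V_M$, so that $V_M\cong V_{M'}$ if and only if $M\cong M'$. If $\dim_EM>1$, then $V_M$ is not monomial over $E$.
\end{proposition}
\begin{proof}
Put $U_n=M$. Let $A_n^0=1$, let $A_n^i$ be the action of $\xi_i$ for $1\le i\le m$, and let $A_n^i=0$ for $i>m$. The images of $u\in U_n$ in $U_{n+k}$ include its images under all monomials of degree at most $k$. So (S2) holds, and we set $V_M=V(U)$. Suppose that isomorphisms $\alpha_n\colon M\to M'$ intertwine two such systems for large $n$. The maps $A_n^0$ force $\alpha_{n+1}=\alpha_n$, and then the maps $A_n^i$ show that $\alpha_n$ is a module isomorphism. The first assertion now follows from Proposition~\ref{systems}.

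Let $\Phi$ be admissible and $h\in\Phi$. For given $\Delta$ there are only finitely many $f\in G_\Delta^+$ with $h-f\in\Phi$. Take a maximal one. Then $e_{h-f}\in(W_\Phi)^\Delta$ and $e_h=p^fe_{h-f}$, so $E[B_\Delta]e_h\cong S_\Delta$. By \eqref{germ}, an isomorphism $V(U)\cong W_\Phi$ thus forces $\dim_EU_\Delta=1$ for large $\Delta$. Proposition~\ref{monomial} gives the second assertion.
\end{proof}

\begin{theorem}\label{dichotomy}
Let $K$ be any field.
\begin{enumerate}
\item If $X$ or its reverse is well ordered, then every diagram on $X$ has finitely many bands. Formula \eqref{formula} gives a bijection between the equivalence classes of labelled diagrams and the isomorphism classes of simple $K[C_X]$-modules.
\item Otherwise $K[C_X]$ has a primitive factor $K[B_\Gamma]$ with $\Gamma$ countably infinite. The faithful simple modules of this factor include the modules $V_M$ of Proposition~\ref{wild}, for all $m$ and $M$, and some of them are not monomial.
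\end{enumerate}
\end{theorem}
\begin{proof}
Choosing one element in each $R_\gamma$ embeds $\Gamma$ in $X$. Choosing one in each $L_\gamma$ embeds the reverse of $\Gamma$ in $X$. In case (1), both $\Gamma$ and its reverse are therefore well ordered. So $\Gamma$ is finite, and Theorem~\ref{main} applies.

In case (2), $X$ contains sequences $u_1<u_2<\dotsb$ and $v_1>v_2>\dotsb$. If $u_i<v_j$ for all $i,j$, take the bands $(\{u_k\},\{v_k\})$, $k\ge1$. If $v_j\le u_i$ for some $i,j$, take the bands $(\{v_{j+k}\},\{u_{i+k}\})$, $k\ge1$. In both cases let $D=\emptyset$, $E=K$ and $c_x=1$. For a module that is not monomial, take $M=K^2$ with $\xi_1,\xi_2$ acting as the two off-diagonal matrix units.
\end{proof}

\begin{corollary}\label{sharp}
Let $|X|\ge2$. All irreducible representations of $C_X$ over $K$ are monomial if and only if $K$ is algebraically closed, $|X|<|K|$, and $X$ or its reverse is well ordered.
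\end{corollary}
\begin{proof}
Assume the three conditions, and let $(E,c)$ be a labelling. If $X$ is finite, then $E$ is algebraic over $K$ by Zariski's lemma. If $X$ is infinite, then $\dim_KE\le|X|<|K|$. So $E$ is again algebraic, because for a transcendental $\theta$ the elements $(\theta-\lambda)^{-1}$, $\lambda\in K$, are linearly independent. Thus $E=K$, and Theorem~\ref{dichotomy}(1) shows that all simple modules are monomial.

The third condition is necessary by Theorem~\ref{dichotomy}(2). If $K$ is not algebraically closed, let $E=K(\theta)$ be a proper algebraic extension. If $K$ is algebraically closed and $|X|\ge|K|$, let $E=K(\theta)$ with $\theta$ transcendental; this algebra is generated by $\theta$ and the $(\theta-\lambda)^{-1}$. In either case there is a surjection $K[C_X]\to E$ sending two of the generators to $\theta$ and $\theta+1$. It makes $E$ a simple module. If $b$ belonged to a monomial $K$-basis, then $b$, $\theta b$ and $(\theta+1)b$ would be nonzero multiples of three distinct basis vectors. But they are linearly dependent.
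\end{proof}

\section{Illustration of the main theorem for $X=\{1,\dotsc,n\}$, $\N$, $\Z$ and $\mathbb Q$}

\begin{example}
Let $X=\{1,\dotsc,n\}$. Every simple module is given by \eqref{formula}, with $E$ a finite extension of $K$. For $n=2s$, the modules $V(\lambda_1,\dotsc,\lambda_s)$ of \cite{KO} belong to the diagram with bands $(\{i\},\{n+1-i\})$, $1\le i\le s$, labelled by the $\lambda_i$. Every other diagram has a dot, a letter outside $X_d$, or two neighbouring letters on the same side of a band. For $E=K$ this is the alternative in the theorem of Kubat and Okni\'nski.

For $n=4$, the band $(\{1\},\{4\})$ with dots $2,3$ gives simple modules on which $a_2$ and $a_3$ act as nonzero scalars $\mu,\nu$. So the restriction $\mu\nu=0$ in family (3.2) of the list in \cite[Section~4, arXiv version]{KO} has to be dropped for that list to be complete.
\end{example}

\begin{example}
Let $X=\N$. Again \eqref{formula} gives all simple modules, but $E$ may now be transcendental over $K$. Over an algebraically closed field $K$, all irreducible representations are monomial exactly when $K$ is uncountable. Thus the cardinality hypothesis of \cite{KO}, which is not needed in finite rank, is the correct one for this alphabet.
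\end{example}

\begin{example}
Let $X=\Z$, with bands $(\{-k\},\{k\})$ for $k\ge1$, and $E=K$. Then $G$ is the group of finitely supported integer sequences, and $K[B_\Gamma]$ is an infinite tensor power of $K[B]$. The admissible filters containing $0$ are the sets $\{h\in G:h\ge-\omega\}$, where $\omega$ is any sequence of nonnegative integers. Hence the faithful monomial simple $K[B_\Gamma]$-modules correspond to such sequences up to finitely many changes. The modules $V_M$ with $\dim M>1$ are not among them. By Theorem~\ref{main}(3), however, no finite set of generators distinguishes them from the monomial ones.
\end{example}

\begin{example}
Let $X=\mathbb Q$, with bands $(\{-r\},\{r\})$ for $r>0$, and $E=K$, $c_x=1$. There is no innermost and no outermost band. The module $W_{G^+}$ has a basis indexed by the nonnegative integer valued step functions on $\mathbb Q_{>0}$ that are combinations of characteristic functions of intervals $(0,r]$, $r\in\mathbb Q_{>0}$. The generator $a_{-r}$ adds the characteristic function of $(0,r]$. The generator $a_r$ subtracts it if the result is nonnegative, and gives zero otherwise. Since $\Gamma$ is countable, the simple modules with this annihilator are parametrized by the same sequences of matrices as in the previous example.
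\end{example}

\end{document}
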